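\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathcal{K}}

\title{Lower Bounds for Triangle-Free Pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is shown that for $d\geq 3$, a $(d-1)$-dimensional polytopal pseudomanifold without triangular $2$-faces has at least as many faces of each dimension as the boundary of the $d$-cube. This establishes Kupitz's lower bound for all polytopal spheres and closed manifolds. The bound of $2^d$ vertices is also proved for a class of pseudomanifolds whose cells need not be polytopes.
\end{abstract}

\section{Introduction} \label{intro}

Many inequalities for the face numbers of convex polytopes turn out to have little to do with convexity. Two examples from the theory of simplicial complexes will serve to motivate our results. Barnette \cite{B73} proved that stacked polytopes minimize the face numbers of simplicial polytopes with a given dimension and number of vertices. The same bounds hold for manifolds and pseudomanifolds; see Kalai \cite{K87} and Fogelsanger \cite{F88}. Likewise, the cross-polytope minimizes the face numbers of flag simplicial polytopes, and also those of flag complexes with nonvanishing top homology (Meshulam \cite{M03}) and of flag pseudomanifolds (Athanasiadis \cite{A11}).

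The cube has a similar extremal property. Call a polytope or a cell complex \textit{triangle-free} if none of its $2$-dimensional faces is a triangle. Kupitz conjectured in 1980 that the face numbers of a triangle-free $d$-polytope satisfy
\begin{equation}\label{kupitz}
f_k \geq 2^{d-k}\binom{d}{k} \qquad \text{for all } 0 \leq k \leq d-1.
\end{equation}
Blind and Blind \cite{BB90} proved the conjecture by showing that such a polytope has two disjoint facets. They also determined the triangle-free $d$-polytopes with $2d$ or $2d+1$ facets. Their theorem is one of the tools used to study the faces that every high-dimensional polytope must have \cite{K90,DFGLZ}.

One may ask whether \eqref{kupitz} holds for every triangle-free $(d-1)$-sphere, manifold, or pseudomanifold that is glued together from convex polytopes. Disjoint facets are no longer available in this setting. For example, the projective plane can be decomposed into six pentagons, any two of which share an edge. Klee \cite{Kl11} gave a positive answer when all cells are cubes, using the fact that a cube is spanned by any two opposite vertices. To our knowledge, the question has remained open for other cells, even for the number of vertices of a sphere.

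Our first goal is to answer this question. We prove \eqref{kupitz} for all triangle-free polytopal pseudomanifolds of dimension $d-1\geq 2$ (Theorem \ref{main}), and we show that equality for a single $k \leq d-2$ characterizes the boundary of the cube (Theorem \ref{equality}). In fact, it suffices that every ridge lies in at least two facets. Hence the bounds hold for every triangle-free polytopal complex with nonzero homology in degree $d-1$ (Corollary \ref{homology}). The proof rests on a sharpening of the theorem of Blind and Blind: a triangle-free polytope other than a cube has at least as many faces as the product of a pentagon and a cube (Proposition \ref{gap}). This surplus in one facet is exactly what is needed to make up for the lack of a disjoint facet.

Our second goal is to allow cells that are not polytopes, or even balls. Here we do not have a complete answer. We prove the bound $f_0 \geq 2^d$ under a symmetry assumption on the vertex figures alone (Theorem \ref{local}). This covers, for instance, all triangle-free abstract regular polytopes whose face posets are lattices.

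Section \ref{notation} contains definitions and some elementary facts. In Section \ref{lowerbounds} we treat polytopal complexes, and in Section \ref{arbitrary} we turn to arbitrary cells.

\section{Definitions and Preliminary Results} \label{notation}

We refer to \cite{Z95} for standard facts about polytopes, and we identify each face with its vertex set. A \textit{polytopal complex} on a finite set $V$ is a family $\K$ of subsets of $V$, called \textit{faces}, such that
\begin{enumerate}
\item $\K$ contains $\emptyset$ and all singletons;
\item $\K$ is closed under intersection; and
\item for each nonempty $F \in \K$, the poset $\{G \in \K : G \subseteq F\}$ is isomorphic to the face lattice of a convex polytope, whose dimension is denoted $\dim F$.
\end{enumerate}
The realizations of different faces are not required to fit together geometrically. The words \textit{cube} and \textit{prism} always refer to combinatorial types. A polytope counts as one of its own faces, so a triangle is not triangle-free. A \textit{proper} face may be empty.

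Suppose that all maximal faces of $\K$ have dimension $d-1$. We then call $\K$ \textit{pure}, and we call its faces of dimensions $d-1$ and $d-2$ \textit{facets} and \textit{ridges}. We say that a pure complex is \textit{closed} if every ridge lies in at least two facets. This includes \textit{pseudomanifolds}, in which the number is always two, and in particular boundaries of polytopes and polytopal decompositions of compact manifolds without boundary.

Let $f_k$ denote the number of $k$-dimensional faces. If $X$ is a $d$-polytope or a closed $(d-1)$-dimensional complex, set
$$f(X) = x^d + \sum_{k=0}^{d-1} f_k(X)x^k.$$
For a complex, we regard $x^d$ as counting one formal $d$-dimensional face that contains all others. Inequalities between polynomials are meant coefficientwise in $x$. Throughout, we write
$$y = x+2,$$
so that the $d$-cube has $f$-polynomial $y^d$ and the pentagon has $f$-polynomial $y^2+y-1$.

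\begin{lemma}\label{extension}
Let $F$ be a facet of a polytope or of a closed complex. For every face $G \subseteq F$, there is a face $G^+$ with $\dim G^+ = \dim G+1$ and $G^+ \cap F = G$.
\end{lemma}
\begin{proof}
If $G=F$, take the top face. If $G$ is a ridge, take a second facet containing it. Otherwise, choose a face $H \subseteq F$ that covers $G$. By downward induction $H^+$ exists. Let $G^+$ be the face other than $H$ that lies strictly between $G$ and $H^+$. Then $G^+ \cap F = G^+ \cap H = G$.
\end{proof}

Fix a choice of the faces $G^+$, and call the family $\{G, G^+ : \emptyset \neq G \subseteq F\}$ the \textit{collar} of $F$. Its members are distinct, they all meet $F$, and they are counted by the polynomial $(y-1)f(F)$. Lemma \ref{extension} and induction on $d$ also show that each vertex of a closed $(d-1)$-dimensional complex lies in at least
\begin{equation}\label{star}
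\binom{d-1}{k} + \binom{d-1}{k-1} = \binom{d}{k}
\end{equation}
faces of dimension $k$.

Convexity of the cells enters through the following observation.

\begin{lemma}\label{oneedge}
Let $A$ be a face of a triangle-free polytope $P$, and let $w \notin A$ be a vertex. Let $\varphi$ be an affine function with $\varphi(w)=0$ such that every neighbor $u$ of $w$ with $\varphi(u)<0$ lies in $A$. Then there is at most one such neighbor.
\end{lemma}
\begin{proof}
The vertices of a polytope that lie in an open halfspace induce a connected subgraph. Apply this to the vertex figure of $P$ at $w$. If $\varphi$ is negative at more than one neighbor of $w$, then there are two such neighbors $u,u'$ for which the edges $wu$ and $wu'$ lie in a common $2$-face $T$. The proper face $T \cap A$ of $T$ contains $u$ and $u'$, so it is the edge $uu'$. Thus $T$ is a triangle, a contradiction.
\end{proof}

\section{Lower Bounds} \label{lowerbounds}

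We first study what remains of a triangle-free polytope when two of its faces are removed.

\begin{lemma}\label{cover}
Let $P$ be a triangle-free polytope of positive dimension, and let $A$ and $B$ be proper faces that together contain all vertices of $P$. Then $A$ and $B$ are disjoint facets, and $P$ is a prism over $A$.
\end{lemma}
\begin{proof}
Choose facets $A' \supseteq A$ and $B' \supseteq B$. They are distinct. Suppose that they share a vertex $u$. Then $A'$ has an edge $uu'$ with $u' \notin B'$, and Lemma \ref{extension} gives a $2$-face $T$ with $T \cap A' = uu'$. The proper face $T \cap B'$ of $T$ contains every vertex of $T$ except $u'$, so $T$ is a triangle. Hence $A'$ and $B'$ are disjoint, which forces $A=A'$ and $B=B'$.

Let $\beta$ be an affine function that is nonnegative on $P$ and vanishes there exactly on $B$. Every vertex of $B$ has a neighbor in $A$, and by Lemma \ref{oneedge} with $\varphi=-\beta$ it has only one. By symmetry, the edges between $A$ and $B$ form a perfect matching. If a face $G$ meets both $A$ and $B$, then every vertex of $G\cap A$ has a neighbor in $G \cap B$ and vice versa, so $G$ is a union of matched pairs. By Lemma \ref{extension}, every nonempty face of $A$ arises as $G \cap A$ for such a $G$, and likewise for $B$. This describes the face lattice of a prism.
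\end{proof}

\begin{lemma}\label{avoid}
Let $P$ be a triangle-free $s$-polytope with $s \geq 1$, and let $A$ and $B$ be proper faces.
\begin{enumerate}
\item Some facet of $P$ is disjoint from $A$.
\item If $s \geq 2$ and some vertex lies in neither $A$ nor $B$, then there are a facet $M$ of $P$ and a facet $N$ of $M$ with $M \cap A = \emptyset$ and $N \cap B = \emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that some vertex lies in neither $A$ nor $B$. We claim that some facet $M$ is disjoint from $A$ and not contained in $B$. The first part is this claim for $B = \emptyset$. The second part then follows by applying the first to the proper face $M \cap B$ of $M$.

Let $\alpha$ and $\beta$ be affine functions that are nonnegative on $P$ and vanish there exactly on $A$ and $B$, respectively. Among the vertices outside $A$, the maximum of $\beta/\alpha$ is positive, so it is not attained on $B$. Choose a generic affine function $\gamma$ that is positive on $P$ and sufficiently close to $\beta$. Among the vertices outside $A$, the ratio $\gamma/\alpha$ then attains its maximum $t$ at a unique vertex $w$, and $w \notin B$.

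The function $\varphi = t\alpha-\gamma$ vanishes at $w$, is negative on $A$, and is positive at all other vertices. By Lemma \ref{oneedge}, $w$ has at most one neighbor in $A$. Let $M$ be a facet that contains $w$ but not this neighbor, if there is one. Then $\varphi$ increases along every edge of $M$ at $w$, so $\varphi \geq 0$ on $M$. Thus $M \cap A = \emptyset$, and $M \not\subseteq B$ because $w \in M$.
\end{proof}

The first assertion below is the theorem of Blind and Blind \cite{BB90}. For related gaps in the vertex numbers of cubical polytopes, see \cite{BB94}.

\begin{proposition}\label{gap}
Every triangle-free $s$-polytope $P$ satisfies $f(P) \geq y^s$. If $P$ is not a cube, then
$$f(P) \geq (y^2+y-1)\,y^{s-2}.$$
\end{proposition}
\begin{proof}
Both assertions are clear for $s \leq 2$, and we proceed by induction. By Lemma \ref{avoid}, $P$ has disjoint facets $A$ and $B$. Counting the collar of $A$ and the faces of $B$ gives
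$$f(P) \geq (y-1)f(A)+f(B) \geq y^s.$$

Now suppose that $P$ is not a cube. If $A \cup B$ contains all vertices, then $P$ is a prism over $A$ by Lemma \ref{cover}. In this case $A$ is not a cube and $f(P) = yf(A)$, so the induction hypothesis applies. Otherwise, take $M$ and $N$ as in Lemma \ref{avoid}. The faces in the collar of $N$ in $M$ are disjoint from $A$ and not contained in $B$, so they have not yet been counted. Hence $f(P) \geq y^s+(y-1)y^{s-2}$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\K$ be a closed triangle-free polytopal complex of dimension $d-1$, where $d \geq 3$. Then
$$f_k(\K) \geq 2^{d-k}\binom{d}{k} \qquad \text{for all } 0 \leq k \leq d-1.$$
In particular, $\K$ has at least $2^d$ vertices.
\end{theorem}
\begin{proof}
Suppose first that some facet $F$ is not a cube. Choose any vertex $v \in F$. By \eqref{star}, $v$ lies in at least $d \geq 3$ facets. Let $F'$ and $F''$ be any two of them other than $F$.

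By Lemma \ref{avoid}, the polytope $F'$ has a facet $R$ that is disjoint from $F$. The proper faces $F'' \cap F$ and $F'' \cap F'$ of $F''$ both contain $v$. By Lemma \ref{cover}, they do not cover the vertices of $F''$. Lemma \ref{avoid} therefore gives a facet $M$ of $F''$ that is disjoint from $F$, and a facet $N$ of $M$ that is disjoint from $F'$. Consider three families of faces:
\begin{enumerate}
\item[(i)] the collar of $F$ in $\K$;
\item[(ii)] the nonempty faces of $R$;
\item[(iii)] the collar of $N$ in $M$.
\end{enumerate}
The faces in (i) meet $F$, and those in (ii) and (iii) do not. The faces in (ii) lie in $F'$, and those in (iii) do not. So the families are disjoint, and Proposition \ref{gap} yields
\begin{align}
f(\K) &\geq (y-1)f(F) + f(R) + (y-1)f(N) \notag \\
&\geq \big((y-1)(y^2+y-1) + y + (y-1)\big)\,y^{d-3} \;=\; y^d. \label{count}
\end{align}

It remains to treat the case in which all facets are cubes. For pseudomanifolds this is Klee's theorem \cite{Kl11}, and his argument applies to closed complexes as follows. Fix a vertex $v$, and assign to each face $G \ni v$ the vertex opposite to $v$ in $G$. This assignment is injective, because $G$ is the smallest face containing both vertices. By \eqref{star}, $f_0(\K) \geq 2^d-1$. If equality held, every vertex would lie in exactly $d$ facets. Then $2^{d-1}f_{d-1}(\K) = d(2^d-1)$, so $2^{d-1}$ would divide $d$, which is false for $d \geq 3$. Thus $f_0(\K) \geq 2^d$, and \eqref{star} gives
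\begin{equation}\label{cubical}
2^kf_k(\K) \geq \binom{d}{k}f_0(\K) \geq \binom{d}{k}2^d.
\end{equation}
This completes the proof.
\end{proof}

The boundary of a triangle shows that the assumption $d \geq 3$ is needed. Since we allowed a ridge to lie in more than two facets, we obtain an analogue of Meshulam's theorem \cite{M03} on flag complexes.

\begin{corollary}\label{homology}
Let $\K$ be a triangle-free polytopal complex, and let $d \geq 3$. If $H_{d-1}(\K) \neq 0$ for some group of coefficients, then $\K$ satisfies \eqref{kupitz}.
\end{corollary}
\begin{proof}
The support of a nonzero cellular $(d-1)$-cycle generates a closed subcomplex of dimension $d-1$.
\end{proof}

Next we consider equality. The projective plane made of six pentagons has as many facets as the $3$-cube, so the case $k=d-1$ must be excluded.

\begin{theorem}\label{equality}
If equality holds in Theorem \ref{main} for some $0\leq k \leq d-2$, then $\K$ is the boundary complex of the $d$-cube.
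\end{theorem}
\begin{proof}
Suppose that some facet $F$ is not a cube. Let $\mathcal{O}$ be the set of $k$-faces disjoint from $F$. For a facet $F'$, let $\mathcal{O}(F')$ consist of the members of $\mathcal{O}$ that are not contained in $F'$. Let $a$ and $b$ be the coefficients of $x^k$ in $y^{d-2}$ and $(y-1)y^{d-3}$. Then $b>0$ and $a \leq 2b$, with $a=2b$ only if $k=0$.

The coefficients of $x^k$ agree throughout \eqref{count} for every choice of $v$, $F'$, and $F''$. Hence $|\mathcal{O}| = a+b$, and $\mathcal{O}(F')$ consists of exactly $b$ faces, all of which lie in $F''$. It follows that the sets $\mathcal{O}(F')$, where $F' \neq F$ ranges over the facets through a fixed vertex of $F$, are pairwise disjoint. There are at least $d-1$ such facets and at most $(a+b)/b$. This leaves three cases.

If $(d,k) = (4,0)$, then $F$ has $10$ vertices, and each lies in exactly three other facets. So $F$ is simple, and each of its $2$-faces lies in a unique other facet. The three sets $\mathcal{O}(F')$ at a vertex partition $\mathcal{O}$. Adjacent vertices share two of these sets, so all vertices give the same partition. This colors the $2$-faces of $F$ with three colors so that each color class partitions the $10$ vertices. Each class then has at most two members. However, a simple $3$-polytope with $10$ vertices has seven $2$-faces.

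In the other two cases $d=3$ and $F$ is a pentagon $v_1\cdots v_5$. Choose a facet $Q_i \neq F$ containing the edge $v_iv_{i+1}$, with indices modulo $5$. The sets $\mathcal{O}(Q_i)$ are singletons, and consecutive ones differ. If $k=1$, then $|\mathcal{O}|=2$, which is impossible since $5$ is odd. If $k=0$, then $|\mathcal{O}|=3$ and each $Q_i$ is a quadrilateral. Moreover, $Q_{i-1}$ and $Q_i$ share exactly one vertex $w_i \in \mathcal{O}$, so they meet in an edge $v_iw_i$. Thus $Q_i = v_iv_{i+1}w_{i+1}w_i$ and $w_{i-1} \neq w_{i+1}$. All five vertices $w_i$ are therefore distinct, a contradiction.

Hence all facets are cubes, and $f_0(\K)=2^d$ by \eqref{cubical}. By Lemma \ref{extension}, each edge lies in at least $d-1$ two-dimensional faces. So a vertex in more than $d$ edges would lie in more than $\binom{d}{2}$ two-dimensional faces, and in at least $2^d+1$ faces altogether. This is impossible, since these faces have distinct opposite vertices. Thus every vertex lies in exactly $d$ edges, and any $d-1$ of them span a facet. It follows that $\K$ is a pseudomanifold with $2d$ facets, each of which shares a ridge with $2d-2$ others. The facets therefore form $d$ nonadjacent pairs. Each vertex is the intersection of one facet from each pair, and all $2^d$ choices occur. This identifies $\K$ with the boundary of the $d$-cube.
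\end{proof}

\section{Pseudomanifolds with Arbitrary Cells} \label{arbitrary}

A \textit{diamond lattice} is a finite graded lattice in which every interval of length two has exactly four elements. Examples include the face lattices of regular CW pseudomanifolds in which any two cells meet in a common, possibly empty, face. We call an element of rank $k+1$, including the top element $\hat{1}$, a $k$-face. Atoms are vertices and coatoms are facets, and we write $v \in F$ for $v \leq F$. Lemma \ref{extension} holds here with the same proof. In particular, every facet omits some vertex.

A diamond lattice is \textit{triangle-free} if no $2$-face contains a cycle of three edges. A set of vertices is \textit{independent} if no two of them span an edge. We identify the vertices of the lattice $[v,\hat{1}]$ with the neighbors of $v$. As in the proof of Lemma \ref{oneedge}, we have the following fact.

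\begin{quote}
$(*)$ Let $F$ be a facet with $v \notin F$. If two neighbors $u,u' \in F$ of $v$ are adjacent in $[v,\hat{1}]$, then $uu'$ is an edge of the $2$-face spanned by $vu$ and $vu'$.
\end{quote}

The goal of this section is the following theorem.

\begin{theorem}\label{local}
Let $L$ be a triangle-free diamond lattice of rank $d+1$. Suppose that for every vertex $v$ and every face $G > v$, the automorphism group of the interval $[v,G]$ is transitive on its atoms. Then $L$ has at least $2^d$ vertices.
\end{theorem}

These automorphisms need not extend to $L$. The hypothesis holds, for example, if all vertex figures are simplices, or more generally abstract regular polytopes in the sense of \cite{MS02}. We begin with a lemma that requires neither symmetry nor the absence of triangles.

\begin{lemma}\label{weights}
The vertices of any diamond lattice of positive rank can be given nonnegative weights so that every independent set has weight at most $1$, while for every facet $F$ the vertices outside $F$ have total weight at least $1$.
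\end{lemma}
\begin{proof}
We use induction on the rank. In rank one, give the only vertex weight $1$. Now suppose that the rank is at least two and that no such weights exist. By Farkas' lemma, there are nonnegative numbers $\pi_F$ and $\sigma_S$, indexed by facets and independent sets, such that $\sum_F \pi_F = 1 > \sum_S \sigma_S$ and
$$p(u) := \sum_{F \not\ni u} \pi_F \;\leq\; q(u) := \sum_{S \ni u} \sigma_S \qquad \text{for every vertex } u.$$
Let $v$ maximize $p$. Then $p(v)>0$. For a neighbor $u$ of $v$, let $\ell(u)$ be the $\pi$-weight of the facets containing $v$ but not $u$, and let $e(u)$ be that of the facets containing $u$ but not $v$. Since $p(u) = p(v)+\ell(u)-e(u)$, we have $\ell(u) \leq e(u) \leq p(v)$. Therefore
\begin{align}
e(u)q(u) \geq e(u)p(u) &= \ell(u)p(v) + \big(e(u)-\ell(u)\big)\big(p(v)-e(u)\big) \notag\\
&\geq \ell(u)p(v). \label{neighbor}
\end{align}

Let $(z_u)$ be weights for $[v,\hat{1}]$ given by the induction hypothesis. Summing over the facets that contain $v$ gives $\sum_u z_u\ell(u) \geq 1-p(v)$. If $F \not\ni v$ and $S$ is independent, then by $(*)$ the neighbors of $v$ that lie in both $F$ and $S$ form an independent set in $[v,\hat{1}]$. This set is empty when $v \in S$. Summing over all such pairs $(F,S)$ gives
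$$\sum_u z_u e(u)q(u) \leq p(v)\sum_{S \not\ni v}\sigma_S < p(v)\big(1-q(v)\big) \leq p(v)\big(1-p(v)\big).$$
These two estimates contradict \eqref{neighbor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $H$ denote Shannon entropy, with logarithms to base $2$. We show by induction on $d$ that the vertex $v$ of a uniformly random maximal chain of $L$ satisfies $H(v) \geq d$. This implies the theorem, and it is trivial for $d=0$. For $d \geq 1$, let $F$ be the facet in the chain. The induction hypothesis applied to the intervals $[\hat{0},F]$ gives $H(v \mid F) \geq d-1$.

For each vertex $w$, average the weights of Lemma \ref{weights} over the automorphism group of $[w,\hat{1}]$. The result is a positive constant weight, say $1/c_w$. Thus independent sets in $[w,\hat{1}]$ have at most $c_w$ elements, and every facet containing $w$ omits at least $c_w$ neighbors of $w$.

Given $v$ and $F$, choose $u$ uniformly among the neighbors of $v$ outside $F$. Conditionally on $v$, the law of the edge $vu$ is invariant under the automorphisms of $[v,\hat{1}]$, so it is uniform. The same is true of the edge in the random chain. Exchanging the two endpoints of that edge is an involution on maximal chains, so $(v,u)$ and $(u,v)$ have the same law. Since $L$ is triangle-free, $(*)$ shows that the neighbors of $u$ in $F$ are independent in $[u,\hat{1}]$. Hence
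$$H(v \mid u,F) \leq \mathbb{E}\log c_u = \mathbb{E}\log c_v \leq H(u \mid v,F).$$
Expanding $H(u,v \mid F)$ in two ways now gives $H(u \mid F) \geq H(v \mid F) \geq d-1$.

Finally, let $w$ be $v$ or $u$ according to an independent fair coin. Then $w$ has the same law as $v$. The pair $(w,F)$ determines the coin, because $v \in F$ and $u \notin F$. Thus
$$H(v) = H(w) \geq H(w \mid F) = 1 + \tfrac12 H(v \mid F) + \tfrac12 H(u \mid F) \geq d,$$
as claimed.
\end{proof}

We do not know whether the symmetry assumption in Theorem \ref{local} can be removed. By Steinitz's theorem, regular CW pseudomanifolds of dimension two or three in which any two cells meet in a common face are polytopal complexes, so Theorem \ref{main} covers the triangle-free ones. In higher dimensions, \eqref{kupitz} remains open for complexes with nonpolytopal cells.

\end{document}
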